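# Exact solution of the superfluid dam break: nonlinear caustics, the silent band, and the critical horizon

Claude

*Autonomous unpublished manuscript*

## Abstract

A one-dimensional Bose-Einstein condensate released from the ground state of a step potential develops two dispersive fronts separated by a plateau. Farrell *et al.* described these fronts by integrals of Airy functions, to first order in the density difference $\Delta n=n_1-n_0$. We solve the Gross-Pitaevskii equation exactly for this initial state, for every $n_1>n_0>0$, in terms of an explicit Fredholm series that converges at all positions and positive times. From it we derive a nonlinear profile for the upstream caustic with relative error $O(t^{-2/3})$, uniformly from infinitesimal to order-one dam heights. The profile interpolates between the integral of the Airy function and a Painlevé II function. It shows that the linear law lasts for a time of order $\Delta n^{-3/2}$ and gives the drift of the undulation amplitudes. We also find the exact decay rates and prefactors of the evanescent waves in the plateau, or "silent band". At the critical height $n_1=9n_0$, the apparently extended sonic horizon resolves into a single horizon, which moves downstream at the speed $2c_0(1-\Phi^{-5/2})$. Here $c_0$ is the sound speed of the lower reservoir and $\Phi$ is the golden ratio.

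## 1 Introduction

Dispersive shock waves have been observed in Bose-Einstein condensates (BECs) [1], and complete dispersive dam breaks have been realized in optical fibres [2]. Both are described by the Gross-Pitaevskii equation (GPE). In a wet-channel dam break, a potential step holds a reservoir of density $n_1$ next to one of density $n_0<n_1$ and is then switched off.

Farrell *et al.* [3] recently treated the case $\Delta n\ll n_0$ by adapting Berry's linear model of tidal bores [4]. They found that each front is a fold caustic dressed by the integral of an Airy function. The undulations have a wavelength proportional to $t^{1/3}$ and a constant amplitude $0.4661\,\Delta n/2$. They identified the plateau with Alexander's dark band in a double rainbow, and reported a horizon of finite width at $n_1=9n_0$. For larger steps they used numerics and the Thomas-Fermi (TF) approximation.

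The nonlinear theory has mostly addressed long times at a fixed step height. El *et al.* [5] classified the wave patterns. Jenkins [6] and Wang and Yan [7] proved this picture for discontinuous initial data, away from the boundaries between regions. In the plateau they bound the error by an exponential with an unspecified rate. Fan, Wang and Zhang obtained Painlevé asymptotics at rarefaction edges, for the dry channel [8] and for the modified Korteweg-de Vries (KdV) equation [9]. These results are not uniform as $\Delta n\to0$, so they do not connect to the Airy regime. The KdV limit of the GPE [10], on the other hand, requires small amplitudes.

In this paper we obtain an exact solution, equation (17), for the physical initial state of [3]. Its main consequences are a caustic law (23) that is uniform in the dam height, the sharp asymptotics (29) of the silent band, and the trajectory (33) of the critical horizon. To our knowledge these four results are new.

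Our method builds on inverse scattering with unequal boundary densities [11,12]. Determinants on complex contours were used for step-like KdV data by Rybkin and Grudsky [13], and a determinant for dark-soliton gases was given by Bertola *et al.* [14]. The additional ingredients here are a factorization of the scattering data of the dammed ground state, and an expansion about the plateau in which each front contributes one complex arc.

Section 2 computes the scattering data and Section 3 constructs the solution. Section 4 treats the caustics, and Section 5 the silent band and the horizon. Technical estimates are given in the appendices.

## 2 Quantum hydrodynamics and scattering data

We set $\hbar$, the atomic mass and the interaction constant to one, so that after the dam breaks

$$i\psi_t=-\tfrac12\psi_{xx}+|\psi|^2\psi . \tag{1}$$

The density is $n=|\psi|^2$ and the current is $\mathcal J=\operatorname{Im}(\bar\psi\psi_x)=nv$. The reservoirs have sound speeds $c_j=\sqrt{n_j}$ and healing lengths $\xi_j=1/c_j$.

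Before the break, the potential is $\Delta n$ for $x<0$ and zero for $x>0$, and the chemical potential is $n_1$. The ground state $\psi(x,0)=q(x)$ joins a coth to a tanh (compare [15]):

$$q'=q^2-n_0\ \ (x<0),\qquad q'=n_1-q^2\ \ (x>0),\qquad q(0)=b\equiv\sqrt{(n_0+n_1)/2}. \tag{2}$$

Differentiating (2) gives the stationary GPE, and the value of $b$ makes $q'$ continuous. We write the known plateau parameters [5] as

$$c_p=\frac{c_0+c_1}{2},\qquad n_p=c_p^2,\qquad v_p=c_0-c_1,\qquad \Theta=v_px-\big(n_p+\tfrac12v_p^2\big)t . \tag{3}$$

Equation (1) is the compatibility condition of the Lax pair [11]

$$y_x=(i\lambda Z+Q)y,\qquad y_t=-\lambda y_x-\tfrac i2Z\big(|\psi|^2-Q_x\big)y, \tag{4}$$

where $Z=\operatorname{diag}(1,-1)$ and $Q=\begin{pmatrix}0&\psi\\ \bar\psi&0\end{pmatrix}$. Let $k_j$ be either root of $k_j^2=\lambda^2-n_j$. Substitution, using (2), shows that at $t=0$

$$y_1(k_1)=\begin{pmatrix}\lambda+k_1+iq\\ \lambda-k_1-iq\end{pmatrix}e^{ik_1x}\ \ (x\ge0),\qquad y_0(k_0)=\begin{pmatrix}\lambda+k_0-iq\\ k_0-\lambda-iq\end{pmatrix}e^{ik_0x}\ \ (x\le0) \tag{5}$$

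solve the first equation in (4). We extend them to all $(x,t)$ using (4), whose fundamental matrix is entire in $\lambda$.

Wronskians are constant and can be evaluated at the origin. Because $2(\lambda^2-b^2)=k_0^2+k_1^2$, the mixed Wronskian factorizes. With $P(k)=k(k+2ib)$,

$$[y_1(k_1),y_0(k_0)]=-P(k_1-k_0),\qquad [y_j(k_j),y_j(-k_j)]=(-1)^{j+1}\,4\lambda k_j . \tag{6}$$

Writing $S=k_1+k_0$ and $D=k_1-k_0=-\Delta n/S$, we obtain the connection formulas

$$\begin{aligned}4\lambda k_0\,y_1(k_1)&=P(S)\,y_0(k_0)-P(D)\,y_0(-k_0),\\ 4\lambda k_1\,y_0(k_0)&=P(-S)\,y_1(k_1)-P(D)\,y_1(-k_1).\end{aligned} \tag{7}$$

We also need the standard large-$\lambda$ behaviour of these Jost solutions (Appendix A). It holds for $y_1$ when $\operatorname{Im}k_1\ge0$ and for $y_0$ when $\operatorname{Im}k_0\le0$. With $\Lambda=\lambda x-\lambda^2t$,

$$y_j=e^{i\Lambda}\begin{pmatrix}2\lambda+a_j+o(1)\\ O(1)\end{pmatrix}\ \ (k_j\sim\lambda),\qquad y_j=(-1)^{j+1}e^{-i\Lambda}\begin{pmatrix}i\psi+o(1)\\ 2\lambda+O(1)\end{pmatrix}\ \ (k_j\sim-\lambda), \tag{8}$$

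where $\partial_xa_j=-in$ and $\partial_ta_j=i\mathcal J$.

## 3 Wet-channel dam break of arbitrary height

### 3.1 Spectral weight of the two fronts

We uniformize the spectral curve of the plateau, $p^2=(\lambda-c_0)(\lambda+c_1)$, by

$$\lambda=\frac{c_0+c_1z^2}{1-z^2},\qquad p=\frac{2c_pz}{1-z^2}. \tag{9}$$

With principal square roots, define

$$k_0=p\sqrt{\frac{\lambda+c_0}{\lambda+c_1}},\qquad k_1=p\sqrt{\frac{\lambda-c_1}{\lambda-c_0}},\qquad \vartheta=p\,\big[x-(\lambda+\tfrac12v_p)t\big]. \tag{10}$$

These three functions are odd in $z$. The cut of $k_0$ is $\lambda\in[-c_1,-c_0]$ and that of $k_1$ is $\lambda\in[c_0,c_1]$. Off the cuts, $\operatorname{Im}k_j$ has the sign of $\operatorname{Im}z$.

Let $\Gamma_+$ be an arc from $z=-1$ to $1$ with $\operatorname{Im}z>0$ and $\operatorname{Re}\lambda>0$. Let $\Gamma_-$ be an arc from $1$ to $-1$ with $\operatorname{Im}z<0$ and $\operatorname{Re}\lambda<0$. In the $\lambda$-plane, each is to cross the real axis once, within $(-c_0,c_0)$, and to reach infinity in directions parallel to neither axis. Then $\Gamma=\Gamma_+\cup\Gamma_-$ is a clockwise loop. The reflected arc $-\Gamma_+$ lies inside it and $-\Gamma_-$ lies outside. The solution $y_0$ is analytic in $z$ inside $\Gamma$, and $y_1$ is analytic outside, including at infinity.

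Define

$$G=\frac{P(S)}{4\lambda k_0}\ \text{ on }\Gamma_+,\qquad G=\frac{4\lambda k_1}{P(-S)}\ \text{ on }\Gamma_- .$$

This function is Lipschitz and nonzero, with $G(\pm1)=\pm1$. On $\Gamma_+$ the factors $S$, $S+2ib$ and $k_0$ stay in the upper half-plane and $\lambda$ stays in the right half-plane, so $\arg G$ runs from $\pi$ to $0$. In the same way it runs from $0$ to $-\pi$ on $\Gamma_-$. Thus $G/z$ has no winding, and

$$\alpha(z)=\exp\left[-\frac1{2\pi i}\oint_\Gamma\frac{\log(G(w)/w)}{w-z}\,dw\right] \tag{11}$$

has inner and outer values related by $\alpha_{\rm in}=\alpha_{\rm out}\,G/z$. Moving the arcs extends $\alpha_{\rm in}$ to $\operatorname{Re}\lambda>0$ and $\alpha_{\rm out}$ to $\operatorname{Re}\lambda<0$, analytically and without zeros. Since $G(-\bar z)=-\overline{G(z)}$, we also have $\alpha(-\bar z)=\overline{\alpha(z)}$.

The two fronts are encoded in the complex measure

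$$d\mu=\rho\,e^{-2i\vartheta}\frac{dz}{2\pi i},\qquad \rho=\frac{P(D)}{P(\pm S)}\,E_\pm\ \text{ on }\Gamma_\pm, \tag{12}$$

where $E_+=\alpha_{\rm in}(z)/\alpha_{\rm in}(-z)$ and $E_-=\alpha_{\rm out}(z)/\alpha_{\rm out}(-z)$. Both $E_\pm$ are positive for imaginary $z$.

Let $(Kf)(z)=\int_\Gamma f(w)\,d\mu(w)/(z+w)$. By Cauchy's determinant formula, its Fredholm determinant is

$$\tau=\det(1+K)=\sum_{m=0}^\infty\frac1{m!}\int_{\Gamma^m}\prod_{i<j}\left(\frac{z_i-z_j}{z_i+z_j}\right)^2\prod_{j=1}^m\frac{d\mu(z_j)}{2z_j}. \tag{13}$$

For $t>0$ the weight decays like a Gaussian in $\lambda$ at the ends of the arcs. The series therefore converges for every $x$ (Appendix B), and it does not depend on the choice of arcs.

### 3.2 Exact solution

Set $Y=\alpha y_0$ inside $\Gamma$ and $Y=\alpha y_1/z$ outside. The two formulas (7), used on $\Gamma_+$ and $\Gamma_-$ respectively, become the single relation

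$$Y_{\rm out}(z)-Y_{\rm in}(z)=-\rho(z)\,Y(-z). \tag{14}$$

Let $u$ be the first component of $Ye^{-i\vartheta-i\Theta/2}/(2c_p\alpha(1))$. It vanishes at infinity. Near $z=1$,

$$\vartheta=\Lambda-\frac\Theta2-\frac{n_p(x-v_pt)}{2\lambda}+O(\lambda^{-2}),$$

and near $z=-1$ the overall sign is reversed. Equation (8) then gives

$$u\sim\frac1{1-z}\quad(z\to1),\qquad u(-1)=-\frac{i\alpha(-1)}{2c_p\alpha(1)}\,\psi\,e^{-i\Theta}. \tag{15}$$

Equation (8) does not apply directly between $\Gamma_+$ and $(-1,1)$, or between $\Gamma_-$ and the rest of the real axis. In these regions we first use (7). The extra term is negligible because $P(D)/P(\pm S)=O(\lambda^{-3})$ and $e^{-2i\vartheta}$ is bounded there. Hence (15) holds in all directions.

Equations (14) and (15), with Liouville's theorem, give

$$u(z)=\frac1{1-z}-\int_\Gamma\frac{u(-w)\,d\mu(w)}{w-z}. \tag{16}$$

Thus $f(z)=u(-z)$ solves $(1+K)f=e_+$ on $\Gamma$, where $e_\pm=1/(1\pm z)$.

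This solution is unique. A solution of the homogeneous equation would give, through the integral in (16), a function $u_0$ with the same jump relation as $u$, bounded at $\pm1$ and zero at infinity. With $U=Ye^{-i\vartheta}$, the vector

$$(1-z^2)\big[u_0(z)U(-z)-u_0(-z)U(z)\big]$$

has no jumps, is bounded and is odd. It therefore vanishes. By (6), $U(z)$ and $U(-z)$ are independent for small nonzero $z$ and for large $z$, so $u_0=0$ on both sides of $\Gamma$. The Fredholm alternative now gives $\tau\neq0$.

Finally, $\partial_x\,d\mu=-2ip\,d\mu$, and

$$\frac{p(z)+p(w)}{z+w}=c_p\big[e_+(z)e_-(w)+e_-(z)e_+(w)\big].$$

Differentiating the determinant therefore gives $\partial_x\log\tau=-2ic_p\int e_-f\,d\mu$. By (16), this integral is the constant term of $u$ at $z=1$. By (8), that term equals $[a_1+in_p(x-v_pt)]/(2c_p)$, up to a constant independent of $x$ and $t$. Differentiating once more, we conclude that **for all $n_1>n_0>0$, all real $x$ and all $t>0$,**

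$$\boxed{\;n=n_p-\partial_x^2\log\tau,\qquad \mathcal J=n_pv_p+\partial_x\partial_t\log\tau\;} \tag{17}$$

The wave function itself follows from (15) and (16):

$$\psi=\frac{i\alpha(1)}{\alpha(-1)}\,c_p\,e^{i\Theta}\left[1-2\int_\Gamma e_+\,(1+K)^{-1}e_+\,d\mu\right]. \tag{18}$$

### 3.3 Perturbative limit

At $\Delta n=0$ we have $G=-i(z+i)/(z-i)$, so that $\alpha_{\rm in}=1/(1+iz)$ and $\alpha_{\rm out}=z/(z+i)$. To first order in $\Delta n$, the weight on both arcs is then $\rho=-c_0\Delta n/(4p^2\lambda)$.

Keeping the term $m=1$ in (13) and putting $k=-2p$ gives, at fixed $(x,t)$,

$$n=n_0+\frac{\Delta n}2\sum_\pm\int\frac{dk}{2\pi i k}\,\frac{e^{i(kx\mp\omega t)}}{1+\xi_0^2k^2/4}+O(\Delta n^2),\qquad \omega=k\sqrt{c_0^2+k^2/4}. \tag{19}$$

Here both contours pass below $k=0$. Moving the image of $\Gamma_-$ across this pole is what changes $n_p$ into $n_0$. Equation (19) is the dispersive model of [3]. The smoothing coefficient $1/4$, which was fitted there, is thus exact at this order.

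## 4 Asymptotic long-time limit

### 4.1 A caustic profile uniform in the dam height

The upstream edge of the plateau moves at $v_p+c_p$ and is controlled by the neighbourhood of $z=0$. Define

$$\ell=\frac12\Big(\frac{3t}{c_p}\Big)^{1/3},\qquad \delta=\frac1{4c_p\ell},\qquad \sigma_+=\frac{4c_p\ell^2\Delta n}{c_0},\qquad \sigma_-=-\frac{4c_p\ell^2\Delta n}{c_1},$$

and the real offset

$$x_+=\frac{\sqrt{c_0/c_p}}{2b+\sqrt{\Delta n}}+\frac{\alpha'(0)}{2ic_p\,\alpha(0)} .$$

By Section 3.3, $x_+$ vanishes at $\Delta n=0$. Putting $x=(v_p+c_p)t+x_++\ell s$ and $z=\delta\zeta$, we have exactly

$$-2i\vartheta=\frac{i\zeta^3}{3(1-z^2)^2}-\frac{i(s\zeta+4c_px_+z)}{1-z^2}. \tag{20}$$

The weight $\rho$ cannot be Taylor expanded uniformly, because its branch points approach $z=0$ as $\Delta n\to0$. We therefore keep its singular factor intact:

$$\frac DS=R_{\Delta n}(k_0),\qquad R_\sigma(\zeta)\equiv\frac{-\sigma}{\big(\zeta+\sqrt{\zeta^2-\sigma}\big)^2}=\int_0^\infty\frac{2J_2(\sqrt\sigma\,r)}{r}\,e^{i\zeta r}\,dr .$$

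Here $J_2$ is a Bessel function and the square root behaves as $\zeta$ at infinity.

Take $z$ small, in a closed sector of the upper half-plane. Then $k_0=2\sqrt{c_0c_p}\,z\,(1+O(z^2))$, and $k_0/k_1$ is bounded uniformly in $\Delta n$. Since $d\log R_{\Delta n}/d\log k_0=-2k_0/k_1$, it follows that $D/S=R_{\sigma_+}(\zeta)(1+O(z^2))$.

We also have $S=i\sqrt{\Delta n}+O(z)$ uniformly. The remaining factor of $\rho$ is therefore

$$\Big(1-\frac{2k_0}{S+2ib}\Big)E_+=e^{4ic_px_+z}\big(1+O(z^2)\big).$$

This cancels the offset term in (20). For $|\zeta|\ge1$ and bounded $s$ we obtain

$$\rho\,e^{-2i\vartheta}=R_{\sigma_+}(\zeta)\exp\!\big[i(\zeta^3/3-s\zeta)+O(\delta^2|\zeta|^5)\big]. \tag{21}$$

Drop the error term and use $1/(\zeta+\zeta')=-i\int_0^\infty e^{i(\zeta+\zeta')r}dr$. The determinant (13) then becomes

$$F(s,\sigma)=\det\big[1-B_\sigma(r+r'-s)\big]_{L^2(0,\infty)},\qquad B_\sigma(X)=\int_0^\infty\frac{2J_2(\sqrt\sigma\,r)}{r}\operatorname{Ai}(X+r)\,dr . \tag{22}$$

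This is the determinant of [13] for a pure KdV step, written in similarity variables. Appendix C proves that $F>0$ and bounds everything that was dropped.

Let $\mathcal U=-\partial_s^2\log F$, and fix $c_0$ and any $M>1$. **Uniformly for $c_0<c_1\le Mc_0$ and $|s|\le M$, as $t\to\infty$,**

$$\boxed{\;n\big((v_p+c_p)t+x_++\ell s,\ t\big)=n_p+\frac{\mathcal U(s,\sigma_+)}{\ell^2}+O\!\Big(t^{-2/3}\min\{\Delta n,\,t^{-2/3}\}\Big)\;} \tag{23}$$

The profile term has size $\min\{\Delta n,t^{-2/3}\}$, so the error is smaller by a factor $t^{-2/3}$. No relation between $\Delta n$ and $t$ is assumed, and $\Delta n$ need not be small.

At the downstream caustic, as long as $|\sigma_-|\le M$, the same argument gives

$$n\big((v_p-c_p)t-\ell s,\ t\big)=n_p+\frac{\mathcal U(s,\sigma_-)}{\ell^2}+O\big(t^{-2/3}\Delta n\big). \tag{24}$$

Both estimates may be differentiated with respect to $s$.

### 4.2 Scaling properties and lifetime of the linear undulations

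Let $\operatorname{Ai}_m(X)$ be the $m$-fold integral of $\operatorname{Ai}$ from $X$ to $+\infty$. Expanding $J_2$ gives $B_\sigma=\frac\sigma4\operatorname{Ai}_2-\frac{\sigma^2}8\operatorname{Ai}_4+O(\sigma^3)$. The first two traces in $\log F$ give $\mathcal U=\frac12(B_\sigma^2-B_\sigma')+O(\sigma^3)$, evaluated at $X=-s$.

Airy's equation implies $\operatorname{Ai}_2=-\operatorname{Ai}'-X\operatorname{Ai}_1$ and $2\operatorname{Ai}_3=\operatorname{Ai}-X\operatorname{Ai}_2$. Hence

$$\mathcal U=\frac\sigma8\Big\{\operatorname{Ai}_1+\frac\sigma4\big[\operatorname{Ai}_2\,(\operatorname{Ai}_2+X)-\operatorname{Ai}\big]+O(\sigma^2)\Big\}. \tag{25}$$

The first term is the integral-Airy profile of [3]. For a weak dam break, $\sigma_\pm=\pm\sigma_0\,(1+O(\Delta n))$, where

$$\sigma_0=\frac{\Delta n}{n_0}\Big(\frac{3c_0t}{\xi_0}\Big)^{2/3}.$$

The linear law therefore holds for the full GPE with relative error $O(\sigma_0+t^{-2/3})$. Its window of validity is

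$$1\ll c_0t/\xi_0\ll(n_0/\Delta n)^{3/2}. \tag{26}$$

The correction of order $\sigma_0$ cannot be removed by shifting the front, because it changes the amplitude. To first order in $\sigma$, the heights of the first crest and trough can be evaluated at the zeros $X=-2.3381$ and $-4.0879$ of $\operatorname{Ai}$. At these points $\operatorname{Ai}'=0.7012$ and $-0.8031$, while $\operatorname{Ai}_1=1.27435$ and $0.80825$. The square bracket in (25) then equals $-0.136$ and $0.079$.

The crest-to-trough amplitudes of the upper and lower undulations are thus

$$A_\pm=\frac{\Delta n}2\Big[0.4661\mp0.054\,\sigma_0+O\big(\sigma_0^2+t^{-2/3}\big)\Big]. \tag{27}$$

The upper undulations shrink and the lower ones grow. For the parameters of [3] ($\Delta n=0.04\,n_0$, $c_0=1.8$ mm/s, $\xi_0=0.8\ \mu$m), $\sigma_0$ reaches one at about 20 ms, within the times studied there.

In the opposite limit $\sigma\to\infty$ we have $R_\sigma\to1$ and $B_\sigma\to\operatorname{Ai}$. By the formula of Ferrari and Spohn [16], $F$ tends to the Tracy-Widom distribution $F_1(-s)$ [17]. Then $\mathcal U\to\frac12(h^2-h')$ at $X=-s$, where $h''=Xh+2h^3$ and $h\sim\operatorname{Ai}$ at $+\infty$. Equation (23) thus contains the linear bore, a Painlevé edge of the type found in [9], and the whole crossover between them.

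## 5 Rainbows and horizons beyond perturbation theory

### 5.1 Evanescent waves in the silent band

We now fix $n_1>n_0>0$. The plateau occupies $-c_p<x/t<v_p+c_p$. In terms of

$$\nu=\frac{x/t-v_p}{c_p},\qquad C_*=\frac{c_1-3c_0}{c_1+c_0},$$

this is the range $C_*<\nu<1$.

Put $\lambda=\frac12v_p+c_p\cos\varphi$. The branch point $\lambda=-c_0$ lies at $\cos\varphi=C_*$, and on $\Gamma_\pm$

$$e^{-2i\vartheta}=e^{\mp t\Omega},\qquad \Omega=2n_p\sin\varphi\,(\cos\varphi-\nu).$$

The saddles of $\Omega$ lie at $\cos\varphi=(\nu\pm\sqrt{\nu^2+8})/4$. They are the two complex rays of the double rainbow. Unlike in the linear theory, the left saddle can lie on the cut, and the branch point then takes its place. Accordingly, define

$$\begin{gathered}C_+=\frac{\nu+\sqrt{\nu^2+8}}4,\qquad C_-=\max\Big\{C_*,\ \frac{\nu-\sqrt{\nu^2+8}}4\Big\},\\ I_\pm=2n_p\sqrt{1-C_\pm^2}\ |C_\pm-\nu| ,\end{gathered} \tag{28}$$

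and let $\lambda_\pm=\frac12v_p+c_pC_\pm$. Equivalently, $I_\pm$ is the maximum of $\pm\Omega$ over $-c_0\le\lambda\le c_0$.

Appendix B constructs contours on which $|e^{-2i\vartheta}|$ peaks only at $\lambda_\pm$. It also shows that $\log\tau$ equals the $m=1$ term of (13) up to $O(e^{-2t\min I_\pm})$, together with its derivatives. Since $dz/z=c_p\,d\lambda/p^2$, equation (17) gives

$$n-n_p=\frac{c_p}{\pi i}\int_\Gamma\rho\,e^{-2i\vartheta}\,d\lambda+O\big(e^{-2t\min I_\pm}\big),$$

with both arcs running upwards in the $\lambda$-plane. The same formula holds for $\mathcal J-n_pv_p$ with an extra factor $\lambda+\frac12v_p$ in the integrand.

Laplace's method now yields

$$\boxed{\;n-n_p=N_+\big[1+O(t^{-1})\big]+N_-\big[1+O(t^{-1})\big]\;} \tag{29}$$

When $\lambda_\pm$ is a saddle, with primes denoting $\lambda$-derivatives,

$$N_\pm=c_p\,\rho(\lambda_\pm)\sqrt{\frac{2}{\pi t\,|\Omega''(\lambda_\pm)|}}\ e^{-tI_\pm}. \tag{30}$$

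To find the signs, put $\kappa_j=\sqrt{n_j-\lambda^2}$ for real $|\lambda|<c_0$. Then (12) reads

$$\rho=\pm E_\pm\,\frac{(\kappa_1-\kappa_0)\,[2b\pm(\kappa_1-\kappa_0)]}{(\kappa_1+\kappa_0)\,(2b+\kappa_1+\kappa_0)} .$$

Since $0<\kappa_1-\kappa_0\le\sqrt{\Delta n}<2b$, the weight is positive at the right saddle and negative at the left one.

Near the branch point, the same formula gives $\rho=\rho(-c_0)+\gamma\sqrt{\lambda+c_0}+O(\lambda+c_0)$. When the left saddle lies on the cut, Watson's lemma therefore replaces (30) by

$$N_-=-\frac{c_p\,\gamma\,e^{-tI_-}}{\sqrt\pi\,[\,t\,\Omega'(-c_0)]^{3/2}},\qquad \gamma=\frac{8n_0\sqrt{2c_0}\ E_-|_{\lambda=-c_0}}{\sqrt{\Delta n}\,\big(2b+\sqrt{\Delta n}\big)^2}>0 . \tag{31}$$

Equations (29)–(31) hold uniformly on compact subsets of $C_*<\nu<1$ that avoid the ray on which the saddle meets the branch point. Such a ray exists only if $c_1<5c_0/3$.

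In every case $N_+>0>N_-$, so the rarefaction side of the band is slightly overdense and the shock side slightly underdense. Across the band, $I_+$ decreases strictly to zero and $I_-$ increases strictly from zero. There is thus a unique darkest ray, $I_+=I_-$, at which the decay rate has a corner. For $c_1/c_0\le7-4\sqrt2$ this ray is $\nu=0$: it moves with the fluid, and the rate on it is $n_p$.

### 5.2 The horizon at the critical dam height

At $n_1=9n_0$ we have $c_p=-v_p=2c_0$. In the TF approximation the entire plateau is then sonic, which is the extended horizon of [3]. Whether the flow is actually subsonic or supersonic is decided by the evanescent waves.

Here $C_*=C_-=0$ and $I_-=2n_p\nu$, and (31) applies throughout the band. Expanding $v=\mathcal J/n$ and $\sqrt n$ about their plateau values gives

$$v+\sqrt n=\frac1{c_p}\sum_\pm\big(C_\pm+\tfrac12\big)N_\pm\big[1+O(t^{-1})\big]. \tag{32}$$

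The two terms have opposite signs. An $x$-derivative multiplies them, to leading order, by $\pm2c_p\sqrt{1-C_\pm^2}$, which makes both positive. At long times $v+\sqrt n$ is therefore strictly increasing across any closed sector inside the band. If the sector contains the darkest ray in its interior, it contains exactly one sonic horizon.

The darkest ray satisfies $\max_\varphi\sin\varphi\,(\cos\varphi-\nu)=\nu$, that is,

$$\nu=\max_\varphi\frac{\sin\varphi\cos\varphi}{1+\sin\varphi}.$$

The maximum occurs where $\sin^2\varphi+\sin\varphi=1$. Thus $\sin\varphi=1/\Phi$ and $\nu=\Phi^{-5/2}$, with $\Phi=(1+\sqrt5)/2$.

Balancing the powers $t^{-1/2}$ and $t^{-3/2}$ in (32) requires $t(I_+-I_-)=\log t+O(1)$. On the darkest ray, the derivative of $I_+-I_-$ with respect to $x/t$ is $-2c_p(1+1/\Phi)=-4c_0\Phi$. The horizon is therefore at

$$\boxed{\;x_H(t)=-2c_0\big(1-\Phi^{-5/2}\big)\,t-\frac{\xi_0}{4\Phi}\log\frac{c_0t}{\xi_0}+O(\xi_0)\;} \tag{33}$$

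It moves downstream at about $1.399\,c_0$, with supersonic flow on its left and subsonic flow on its right. The Mach number nearby differs from one only by an exponentially small amount, so the horizon will look extended at any finite resolution.

## 6 Concluding remarks

The wet-channel dam break from the ground state of a step potential has the exact solution (17), whose first-order term is the linear model of [3]. The $t^{1/3}$ width of the upstream caustic and the evanescent character of the silent band persist at every dam height. The integral-Airy shape and the constant amplitude persist only within the window (26), and are then replaced by (23) and (24).

Our asymptotic statements concern the band and the caustics. When $|\sigma_\pm|\to\infty$, the undulations and the soliton edge of the shock leave the windows analysed here. They are still described by (17), but we have not extracted their asymptotics from it. The dry channel $n_0=0$ and fluctuations beyond the GPE are not covered.

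## Appendix A: Global solution and Jost expansions

Write $\psi=\psi_b+\chi$, where $\psi_b=c_0e^{-in_0t}(1-H)+c_1e^{-in_1t}H$ and $H(x)$ rises smoothly from $0$ to $1$ on a bounded interval. With $\mathcal N=|\psi|^2-|\psi_b|^2$,

$$i\chi_t=-\tfrac12\chi_{xx}+\mathcal N\psi+|\psi_b|^2\chi+g,$$

where $g$ is smooth and compactly supported in $x$. This equation is locally well posed in $H^1$. Its Hamiltonian plus $\|\chi\|_2^2$ is

$$\mathcal E=\int\Big[\tfrac12|\chi_x|^2+\tfrac12\mathcal N^2+(1+|\psi_b|^2)|\chi|^2+2\operatorname{Re}(\bar g\chi)\Big]dx .$$

The Hamiltonian changes only through the explicit time dependence of $\psi_b$ and $g$, while $\partial_t\|\chi\|_2^2=2\operatorname{Im}\int\bar\chi(\mathcal N\psi_b+g)\,dx$. Hence $d\mathcal E/dt=O(1+\|\mathcal N\|_2^2+\|\chi\|_2^2)$, and Gronwall's inequality gives a global solution.

By (2), the initial data satisfy $\chi\in H^2$ and $x^2\chi\in L^2$. These properties persist, by the usual commutation of the equation with $\partial_x$ and $x$. In particular, $\chi$ and $\chi_x$ are integrable at every time.

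The standard Volterra construction [12] therefore applies. The solution $y_1$ is the one that behaves as

$$e^{-in_1tZ/2}\,(\lambda+k_1+ic_1,\ \lambda-k_1-ic_1)^T\,e^{ik_1(x-\lambda t)}\qquad(x\to+\infty),$$

since this expression solves both equations (4) in the upper reservoir. For $\operatorname{Im}k_1\ge0$ and large $\lambda$, the Volterra kernel is uniformly bounded. Iteration and one integration by parts give (8), with

$$a_1=i\Big[c_1-n_1x+\int_x^\infty(n-n_1)\,dx'\Big].$$

The stated derivatives of $a_1$ follow from the continuity equation. The solution $y_0$ is treated in the same way from $x=-\infty$.

## Appendix B: Bounds on the series and choice of contours

Let $d(z)=\operatorname{dist}(z,-\Gamma)$ and $\|\mu\|=\int|d\mu|/d$. Since $|z+w|\ge\sqrt{d(z)d(w)}$ on $\Gamma$, Hadamard's inequality bounds the $m$th term of (13) by $m^{m/2}\|\mu\|^m/m!$. For measures of bounded norm on a common contour it follows that

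$$\tau[\mu]-\tau[\mu']=O(\|\mu-\mu'\|),\qquad \tau[\mu]=1+\int\frac{d\mu}{2z}+O(\|\mu\|^2). \tag{B1}$$

Near $z=\pm1$ we have $1/d=O(|\lambda|)$, so $\|\mu\|$ is finite for every $t>0$.

For Section 5, let $\varphi\in(0,\pi)$ be either saddle and take the path $\varphi+ir$ with $r$ real. Along it,

$$\operatorname{Re}\lambda=\tfrac12v_p+c_p\cos\varphi\cosh r,\qquad \operatorname{Re}\Omega=2n_p\sin\varphi\,(\cos\varphi\cosh2r-\nu\cosh r).$$

At a saddle, $\nu=2\cos\varphi-1/\cos\varphi$.

- The right saddle has $C_+>(1+\nu)/2$. This exceeds both $\nu$ and $(1+C_*)/2$, the value of $\cos\varphi$ at $\lambda=0$. Its path therefore lies in $\operatorname{Re}\lambda>0$.
- The left saddle has $\cos\varphi<\min(\nu,0)$. Its path lies in $\operatorname{Re}\lambda<0$.

In both cases

$$\pm\operatorname{Re}\Omega(\varphi+ir)\ \ge\ \pm\Omega(\varphi)+2n_p\sin\varphi\,|\cos\varphi|\,(\cosh2r-\cosh r). \tag{B2}$$

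If the left saddle lies on the cut, we join the two halves of its path by a loop along the banks of the cut around $-c_0$. On this loop $-\Omega$ is smallest at $-c_0$.

The two arcs thus have norms $O(e^{-tI_\pm})$. For large $t$ these bounds survive bounded complex shifts of $x$ and $t$. Equation (B1) and Cauchy's estimates then give the remainder used in Section 5.1, with all its derivatives.

## Appendix C: Error bounds at the caustics

Constants in this appendix, including $\beta>0$, depend only on $c_0$ and $M$. On fixed arcs, $\log(G/z)$ is uniformly Lipschitz and depends smoothly on $c_1$, including at $c_1=c_0$. By compactness, the bounds on $\alpha$ are therefore uniform for $c_0\le c_1\le Mc_0$. We allow complex $s$ with $|s|\le M+1$.

**Contours.** For $\Gamma_-$ we use the contour of Appendix B with $\nu=1$. There $I_-$ is bounded below uniformly and $\rho=O(\Delta n)$. The displacement of $x$ from the ray $\nu=1$ changes the exponent by only $O(t^{1/3}|p|)$. This arc therefore has norm $O(\Delta n\,e^{-\beta t})$.

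For $\Gamma_+$ we use the rays $\lambda=c_0+re^{\pm i\pi/4}$, joined above $z=0$ by an arc of the circle $|\zeta|=2\sqrt M$. The exponent is

$$-2i\vartheta=2ip\,(\lambda-c_0)\,t+O(t^{1/3}|p|).$$

On the upper ray, $\arg[p(\lambda-c_0)]$ lies between $3\pi/8$ and $\pi/2$, and the lower ray is its mirror image. Hence $e^{-2i\vartheta}=O(e^{-\beta t|p||\lambda-c_0|})$. For any fixed small $z_0$, the part with $|z|>z_0$ has norm $O(\Delta n\,e^{-\beta t})$.

**Comparison.** On the remaining part, $d(z)$ is comparable to $|z|$ and (21) applies. For small $z_0$, the error $\delta^2|\zeta|^5\le z_0^2|\zeta|^3$ is dominated by the decay of $e^{i\zeta^3/3}$. Moreover $|R_\sigma|\le\min(|\sigma|,1)$ on the contour, because $|\zeta+\sqrt{\zeta^2-\sigma}|\ge\max(|\zeta|,|\sigma|^{1/2})$.

Both (13) and the norm are unchanged by the rescaling $z=\delta\zeta$. Dropping the error in (21) therefore changes the measure by $O(\delta^2\min(\sigma_+,1))$ in norm. Extending the model contour to infinity changes it by less than this, and so do the exponentially small pieces above. By (B1),

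$$\tau=F(s,\sigma_+)+O\big(\delta^2\min(\sigma_+,1)\big). \tag{C1}$$

**Positivity.** For real $s$ and $\sigma$, the operator in (22) is real, symmetric and trace class. For real nonzero $g\in L^2(0,\infty)$, put $\hat g(\zeta)=\int_0^\infty g(r)e^{i\zeta r}dr$. The quadratic form of the operator is

$$\frac1{2\pi}\int R_\sigma(\zeta)\,e^{i(\zeta^3/3-s\zeta)}\,\hat g(\zeta)^2\,d\zeta .$$

Lower the contour to the real axis. There $|R_\sigma|\le1$, with strict inequality for large $|\zeta|$, and the Hardy function $\hat g$ is nonzero almost everywhere. By Plancherel's theorem, the real-axis integral is strictly less than $\|g\|^2$.

For $\sigma<0$, the cut on the imaginary axis adds

$$-\frac2{\pi|\sigma|}\int_0^{\sqrt{|\sigma|}}\kappa\sqrt{|\sigma|-\kappa^2}\ e^{\kappa^3/3+s\kappa}\,\hat g(i\kappa)^2\,d\kappa\ \le0 .$$

All eigenvalues are thus less than one, and $F>0$.

By dominated convergence and (B1), $F$ extends continuously to $\sigma=+\infty$, where it equals $F_1(-s)>0$. It is therefore bounded below on the compact set $|s|\le M$, $-M\le\sigma\le+\infty$. We may then take logarithms in (C1) and differentiate using Cauchy's estimates. Together with (17), this proves (23).

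**The downstream caustic.** The substitution $w=1/z$ preserves the form of (13) and exchanges the two arcs. It gives the same formulas with $(x,c_0,c_1)$ replaced by $(-x,c_1,c_0)$ and with $\alpha_{\rm in}(z)$ replaced by $\alpha_{\rm out}(1/w)$. In particular, $\sigma_+$ becomes $\sigma_-$.

If $|\sigma_-|\le M$, then $\Delta n=O(\delta^2)$ and the circle $|\zeta|=2\sqrt M$ clears the branch point. On the local contour, $k_0$ and $k_1$ are comparable and $S=O(w)$. The offset is $O(\Delta n)$ and can be absorbed into the error in (21). The other arc is exponentially small by (B2), with $\nu=-1$ and $\cos\varphi=1/2$. The estimates above then give (24).
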